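\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\vac}{|0\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{\bf Cut-and-join description of generalized\\ Brezin--Gross--Witten tau-functions of type ADE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the cut-and-join description of the generalized Brezin--Gross--Witten tau-function from the KdV hierarchy to all Drinfeld--Sokolov hierarchies of type ADE. The main step is a uniform proof that, for any dilaton shift, the string equation implies the W-constraints. The generalized Brezin--Gross--Witten tau-functions are shown to be the highest weight vectors of the W-algebra, one for each Weyl orbit in the Cartan subalgebra. They are generated by $h-1$ explicit operators, where $h$ is the Coxeter number, and this recursion cannot be shortened. We also find all values of the parameters for which they are polynomials.
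\end{abstract}

\tableofcontents

\section{Introduction}

The generalized Brezin--Gross--Witten (BGW) model \cite{MMS} gives a one-parameter family $\tau_N$ of KdV tau-functions. Alexandrov \cite{A} showed that $\tau_N$ is fixed by Virasoro constraints, and solved them in the form
\begin{equation}\label{old}
\tau_N=e^{\hbar\widehat W_N}\cdot1,
\end{equation}
with a cubic cut-and-join operator $\widehat W_N$. He also showed that $\tau_N$ is a polynomial for half-integer $N$.

KdV is the Drinfeld--Sokolov hierarchy \cite{DS} of $\mathfrak{sl}_2$. The string equation that selects $\tau_N$ makes sense for every simple Lie algebra $\g$:
\begin{equation}\label{string}
\Big(\frac1h\widehat D-\frac1\hbar\frac{\p}{\p t_1}\Big)\tau=\mathrm{const}\cdot\tau .
\end{equation}
Here $\widehat D$ is the Euler operator and $h$ is the Coxeter number. Tau-functions satisfying (\ref{string}) are called the \emph{generalized BGW tau-functions of type $\g$}. They were studied by Liu, Wu and Zhang \cite{LWZ}, who derived Virasoro constraints for them. The definition is also attributed in \cite{YZ} to Dubrovin, Yang and Zagier. In rank greater than one the Virasoro constraints no longer determine the solution.

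More is known in type $A$. The W-constraints for the whole family were proved by Yang and Zhou \cite{YZ}; see also \cite{BHY,BBKN,BCGS}. Alexandrov and Dhara \cite{AD} found cut-and-join operators for a related family for $\mathfrak{sl}_3$, which has a different dilaton shift. In types $D$ and $E$, Borot, Bouchard, Chidambaram, Creutzig and Noshchenko \cite{BBCCN} constructed a solution of the W-constraints with zero highest weight. To our knowledge it was not known to be a tau-function, and neither W-constraints nor a cut-and-join description were available for the generalized BGW tau-functions of these types.

In this paper we treat all simply-laced $\g$ and all values of the parameters. We prove that the generalized BGW tau-functions $\tau_\nu$ are labelled by the points $\nu$ of the Cartan subalgebra modulo the Weyl group. Each $\tau_\nu$ is the unique normalized solution of the W-constraints with highest weight $\nu$, and
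\begin{equation}\label{main}
\tau_\nu=\sum_{q=0}^\infty\ \sum_{p_1,\dots,p_q=1}^{h-1}
\frac{\hbar^{p_1+\dots+p_q}\;\widehat W_{p_q}\cdots\widehat W_{p_1}}{p_1(p_1+p_2)\cdots(p_1+\dots+p_q)}\cdot 1
\end{equation}
(Theorem \ref{Tmain}). The operators $\widehat W_p$ are given by closed formulas in all types, including $E_8$. For $\mathfrak{sl}_2$ we have $h=2$, and (\ref{main}) becomes (\ref{old}). For all other $\g$ a single exponential as in (\ref{old}) cannot describe the family (Proposition \ref{Popt}). We also prove that $\tau_\nu$ is a polynomial if and only if $\nu$ is Weyl conjugate to a point of the shifted root lattice $Q-\rho/h$ (Theorem \ref{Tpol}).

To pass from the constraints to (\ref{main}) we use the Euler operator method of Morozov and Shakirov \cite{MSh}, as in \cite{A,AD,Z}. The difficulty lies in the constraints themselves. In type $A$ they are derived from the string equation by means of the $W_{1+\infty}$ symmetry of KP \cite{AvM,YZ}. Bakalov and Milanov \cite[Section 1.4]{BM}, in their work on the topological solution, pointed out that such a derivation was missing in the other types. Theorem \ref{TW} supplies it for an arbitrary dilaton shift. The idea is to couple the W-fields to a connection in a gauge covariant way. The string equation says that, in the gauge where the tau-function is the vacuum, this connection has at most a simple pole at the origin. All the constraints follow from that.

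The link between string equations and connections goes back to Kac and Schwarz \cite{KS}. It was extended to Drinfeld--Sokolov hierarchies, at the Virasoro level, in \cite{Sa,CW,LWZ}. The transformation rule for fields that we use is standard \cite{Li}, \cite[Chapter 7]{FB}. A related construction of W-algebra conformal blocks from Fuchsian connections appears in \cite{BE}.

Section \ref{S2} derives the W-constraints for a general dilaton shift. Section \ref{S3} applies them to the generalized BGW tau-functions.

\section{Drinfeld--Sokolov hierarchies and W-constraints}\label{S2}

\subsection{Tau-functions}

Let $\g$ be a simple Lie algebra of type ADE and rank $n$. Let $G$ be its adjoint group, $\hh$ a Cartan subalgebra, $Q$ the root lattice and $\rho$ the Weyl vector. The exponents are $1=m_1\le\dots\le m_n=h-1$, and we put $d_i=m_i+1$. We normalize the invariant form by $(\alpha,\alpha)=2$ for roots and identify $\hh^*$ with $\hh$.

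As free generators of the ring of invariant polynomials on $\g$ we take those whose restrictions to $\hh$ are
\[
I_1(a)=\frac12(a,a),\qquad I_i(a)=\frac1{d_i}\sum_{\lambda\in O_i}(\lambda,a)^{d_i},\quad i\ge2 .
\]
For $A_n$ and $D_n$, the set $O_i$ consists of the weights of the vector representation. The exception is the extra generator of degree $n$ for $D_n$, where we take a half-spin representation; its power sum contains the Pfaffian with nonzero coefficient. For $E_6$, $E_7$, $E_8$ we take the $27$ weights, the $56$ weights and the $240$ roots, respectively \cite{Me}. Apart from $E_8$, all these orbits are minuscule.

Let $V$ be the basic representation of the affine algebra, with vacuum $\vac$. The loop $ax^m$ acts by an operator $a_m$, and
\[
[a_m,b_k]=[a,b]_{m+k}+m\,\delta_{m+k,0}(a,b).
\]
The space $V$ is a vertex algebra. We denote its fields by $Y(v,x)$, its conformal vector by $\omega$ and its Virasoro operators by $L_m$. By the Frenkel--Kac construction $V=\bigoplus_{\beta\in Q}\mathcal F|\beta\rangle$. Here $\mathcal F$ is the polynomial ring in the $a_{-k}$ with $a\in\hh$, $k>0$, and $|\beta\rangle$ has $\hh$-weight $\beta$ and $L_0$-degree $(\beta,\beta)/2$.

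The times come from the principal realization. We recall the facts we need from \cite{Ko} and \cite[Chapter 14]{Kac}. The principal degree of a loop is its eigenvalue under $\mathsf d=hx\p_x+\ad\rho$. Let $E_\alpha$ be root vectors, $\alpha_i$ the simple roots and $\theta$ the highest root. Then
\[
\Lambda=E_{\alpha_1}+\dots+E_{\alpha_n}+xE_{-\theta}
\]
has principal degree one. The element $\bar\Lambda=\Lambda|_{x=1}$ is regular semisimple, so its centralizer $\hh'$ is a second Cartan subalgebra. The gradients $\xi_i=\nabla I_i(\bar\Lambda)$ form a basis of $\hh'$; let $\xi_i^*$ be the dual basis. Put $\zeta=e^{2\pi\sqrt{-1}/h}$ and $\sigma=\Ad(\zeta^{\rho})$. Then $\sigma\xi_i=\zeta^{m_i}\xi_i$, and therefore $(\rho,\hh')=0$.

Let $x=z^h$. For $k\ge0$ the loops
\[
\Lambda_{i,k}=z^{m_i+hk}\Ad(z^{-\rho})\xi_i,\qquad \Lambda^*_{i,k}=z^{-m_i-hk}\Ad(z^{-\rho})\xi_i^*
\]
generate a Heisenberg algebra that acts irreducibly on $V$. This identifies $V$ with $\C[{\bf t}]$, so that
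\[
\vac=1,\qquad\Lambda_{i,k}=\frac\p{\p t_{i,k}},\qquad\Lambda^*_{i,k}=\frac{m_i+hk}h\,t_{i,k}.
\]
We write $t_1=t_{1,0}$; note that $\Lambda_{1,0}=\Lambda$. We set $\deg t_{i,k}=m_i+hk$. The Euler operator of this grading is $\widehat D=hL_0-\rho_0$, and the completion of $V$ with respect to $L_0$ is $\C[[{\bf t}]]$.

A \emph{tau-function} is a series
\begin{equation}\label{tau}
\tau_g=g\vac\in\C[[{\bf t}]],\qquad g\in G_-=\exp\big(x^{-1}\g[[x^{-1}]]\big).
\end{equation}
This is the Grassmannian description of the formal tau-functions of the Drinfeld--Sokolov hierarchy with $\tau({\bf 0})=1$; see \cite{HM,Wu,CW}. Let $X_a$, $X^a$ be dual bases of $\g$. The Casimir operator
\[
\Omega=\sum_{a}\sum_{m\in\mathbb Z}(X_a)_m\otimes (X^a)_{-m}-L_0\otimes1-1\otimes L_0
\]
commutes with the diagonal action of the affine algebra and kills $\vac\otimes\vac$. Thus every tau-function satisfies the Kac--Wakimoto bilinear identity \cite{KW}
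\begin{equation}\label{hirota}
\Omega(\tau\otimes\tau)=0 .
\end{equation}

\subsection{W-algebra}

The W-algebra $\W\subset V$ is the space of $G$-invariant vectors. It is contained in $\mathcal F\vac$, and equally in the Fock space built from $\hh'$. Let $\W_{\le d}$ be its part of $L_0$-degree at most $d$.

Let $u$ be a new variable. The algebra $\g[[u]]$ acts on $V$ by $au^k\mapsto a_k$. It preserves the finite-dimensional spaces $V_{\le d}$, so the action integrates to $G(\C[[u]])$. For $w\in\W$ and $a\in\g$ let
\[
\chi_w(a)=\text{the coefficient of $\vac$ in }(1+u)^aw .
\]
This is a $G$-invariant polynomial in $a$. For $\nu\in\hh$ we have $(1+u)^\nu=\exp\sum_{k>0}(-1)^{k-1}\nu_k/k$. Hence $\chi_w(\nu)$ is obtained from $w$ by the substitution
\begin{equation}\label{subst}
a_{-k}\mapsto(-1)^{k-1}(a,\nu).
\end{equation}
For $w\in\W_{\le d}$ we call the degree $d$ part $I_w$ of $\chi_w$ the \emph{symbol} of $w$. On either Cartan subalgebra it records the terms of $w$ that are products of $d$ operators $a_{-1}$.

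We need elements whose symbols are the $I_i$. For an orbit $O=O_i$ put
\[
S_\lambda(u)=\exp\sum_{k>0}\frac{u^k}k\lambda_{-k},\qquad T_O(u)=\sum_{\lambda\in O}S_\lambda(u)\vac .
\]
For $E_8$ we add to $T_O(u)$ the term $\big(8+\sum_{k>0}\sum_l u^{k+1}(a_l)_{-k}(a_l)_{-1}\big)\vac$, where $a_l$ is an orthonormal basis of $\hh$. These vectors are due to Bakalov and Milanov in the minuscule case and to I.~Frenkel in the case of roots; see \cite[Section 2.4]{BM}.

\begin{lemma}\label{Lgen}
Let $w_1=\omega$ and $w_i=m_i!\,[\eta^{d_i}]\,T_{O_i}(e^\eta-1)$ for $i\ge2$. Then $w_i\in\W_{\le d_i}$ has symbol $I_i$. The polynomials $\chi_i=\chi_{w_i}$ define a bijection from the set of Weyl orbits in $\hh$ onto $\C^n$.
\end{lemma}

\begin{proof}
Let $O$ be minuscule and let $\alpha$ be a root. Up to a factor independent of $\lambda$,
\[
(E_\alpha)_0S_\lambda(u)\vac=\operatorname{Res}_v\,(1-u/v)^{(\alpha,\lambda)}S_\alpha(v)S_\lambda(u)|\alpha\rangle .
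\]
For $(\alpha,\lambda)=1,0,-1$ this equals $-uS_\lambda(u)|\alpha\rangle$, $0$, $uS_{\lambda+\alpha}(u)|\alpha\rangle$, respectively. The terms related by the reflection in $\alpha$ cancel, so $T_O(u)$ is invariant. For $E_8$ we have $T_O(u)=\sum_{a,m}u^{1-m}(X_a)_m(X^a)_{-1}\vac$, which is manifestly invariant.

Substitution (\ref{subst}) sends $S_\lambda(e^\eta-1)$ to $e^{\eta(\lambda,\nu)}$. It sends the extra $E_8$ term to $8+4\sinh^2(\eta/2)(\nu,\nu)$. So $\chi_i=I_i$, except that $\chi_i=I_i+4I_1/d_i$ for $E_8$ and $i\ge2$. In all cases the $\chi_i$ freely generate the invariants.
\end{proof}

\subsection{W-operators and gauge transformations}

Let $\K=\C((x^{-1}))$. We extend $Y(\cdot,x)$ linearly over $\K$ to $V\otimes\K$. Each coefficient of $Y(v,x)$ is then a sum of operators whose $L_0$-degrees are bounded below, with finitely many in each degree. It therefore acts on $\C[[{\bf t}]]$. The group $G(\K[[u]])$ acts $\K$-linearly on $V\otimes\K$.

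Consider a connection $x\p_x-A(x)$ with $A\in\g\otimes\K$. Its parallel transport from $x$ to $x+u$ is the element $\Psi_A(x;u)\in G(\K[[u]])$ defined by
\begin{equation}\label{Psi}
\p_u\Psi_A=\frac{A(x+u)}{x+u}\,\Psi_A,\qquad\Psi_A(x;0)=1 .
\end{equation}
For $w\in\W$ we define the field and its modes by
\[
\mathcal H_A(w,x)=Y\big(\Psi_A\,x^{L_0}w,\,x\big)=\sum_{k\in\mathbb Z}\widehat H^A_k(w)\,x^{-k}.
\]
Gauge transformations act by $A^g=g^{-1}Ag-xg^{-1}\p_xg$, so that $x\p_x-A^g=g^{-1}(x\p_x-A)g$.

\begin{lemma}\label{Lgauge}
For $g\in G_-$ and $w\in\W$ we have $g^{-1}\,\mathcal H_A(w,x)\,g=\mathcal H_{A^g}(w,x)$.
\end{lemma}

\begin{proof}
The commutator formula of the vertex algebra is
\[
[a_m,Y(v,x)]=\sum_{k\ge0}\binom mkx^{m-k}Y(a_kv,x).
\]
It says that $[X,Y(v,x)]=Y(X(x+u)v,x)$ for every loop $X$. For $X\in x^{-1}\g[[x^{-1}]]$ the powers of $X(x+u)$ tend to zero $x^{-1}$-adically on $V_{\le d}\otimes\K$. We can therefore exponentiate:
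\[
g^{-1}Y(v,x)g=Y\big(g(x+u)^{-1}v,x\big).
\]
The element $g(x+u)^{-1}\Psi_A\,g(x)$ solves (\ref{Psi}) for $A^g$, so it equals $\Psi_{A^g}$. Finally, $g(x)\in G(\K)$ does not depend on $u$, so it fixes $x^{L_0}w$. Thus $g(x+u)^{-1}\Psi_Ax^{L_0}w=\Psi_{A^g}x^{L_0}w$.
\end{proof}

The usual W-operators correspond to the constant connection $A=-\rho/h$. To write them in the times, introduce the $\hh'$-valued current
\[
\widehat J(z)=\sum_{i=1}^n\sum_{k\ge0}\Big(\frac{m_i+hk}h\,t_{i,k}\,z^{m_i+hk}\,\xi_i+z^{-m_i-hk}\,\xi_i^*\,\frac\p{\p t_{i,k}}\Big).
\]
Normal ordering puts the derivatives to the right of the times. We transfer the orbit $O$ to $\hh'$ by a conjugation and set
\begin{equation}\label{That}
\widehat T_O(\eta,z)=\sum_{\lambda\in O}\ \prod_{k=1}^{h-1}\Big(1+\frac{\sinh^2(\eta/2h)}{\sin^2(\pi k/h)}\Big)^{(\lambda,\lambda-\sigma^k\lambda)/2}
\no{\exp\int_0^\eta\big(\lambda,\widehat J(ze^{s/h})\big)ds}\,.
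\end{equation}
For $E_8$ we add to (\ref{That}) the term
\begin{equation}\label{E8}
4\sinh^2\frac\eta2\,\Big(\no{\big(\widehat J(ze^{\eta/h}),\widehat J(z)\big)}-\frac\p{\p\eta}\frac{\sum_ie^{-m_i\eta/h}}{1-e^{-\eta}}\Big).
\end{equation}

\begin{lemma}\label{Lwick}
For $w\in\W_{\le d}$, the difference $\mathcal H_{-\rho/h}(w,x)-\no{I_w(\widehat J)}$ is a normally ordered polynomial in $\widehat J,\ z\p_z\widehat J,\ (z\p_z)^2\widehat J,\dots$ with constant coefficients and of degree less than $d$. Explicitly,
\begin{equation}\label{expl}
\mathcal H_{-\rho/h}(w_1,x)=\frac12\no{(\widehat J,\widehat J)}+\frac{(\rho,\rho)}{2h^2},\qquad
\mathcal H_{-\rho/h}(w_i,x)=m_i!\,[\eta^{d_i}]\,\widehat T_{O_i}(\eta,z),\quad i\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
By Li's theorem \cite{Li}, the fields $Y^{\rm tw}(v,x)=Y((x+u)^{-\rho/h}v,x)$ make $V$ a twisted module over itself. Since $\Psi_{-\rho/h}=(1+u/x)^{-\rho/h}$ and $\rho_0w=0$, we have $\mathcal H_{-\rho/h}(w,x)=Y^{\rm tw}(x^{L_0}w,x)$. For $a\in\hh'$ we use $(\rho,a)=0$ to get
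\[
a(x):=Y^{\rm tw}(a_{-1}\vac,x)=Y\big((\Ad(z^{-\rho})a)_{-1}\vac,x\big)=x^{-1}\big(a,\widehat J(z)\big).
\]

Now write $w$ in the Fock space of $\hh'$ and apply Wick's formula for twisted modules \cite[Section 9.2]{FLM}, \cite[Section 3]{BM}. It replaces each factor $a_{-k-1}$ by $\p_x^ka(x)/k!$ and sums over all partial pairings of the factors. Unpaired factors are normally ordered. A pair contributes the corresponding derivative, at $x_1=x_2=x$, of
\[
B_{ab}=\langle a(x_1)b(x_2)\rangle-\frac{(a,b)}{(x_1-x_2)^2}.
\]
Since $B_{ab}$ is homogeneous of degree $-2$, the first claim follows. So does the formula for $w_1$, whose constant term is the vacuum expectation $\chi_1(-\rho/h)$.

The projector onto the $\zeta^j$-eigenspace of $\sigma$ is $\frac1h\sum_k\zeta^{-jk}\sigma^k$. Summing the contractions of $\widehat J$ with its help gives
\[
B_{\lambda\lambda}=\p_{x_1}\p_{x_2}\sum_{k=1}^{h-1}(\lambda,\sigma^k\lambda-\lambda)\log(z_1-\zeta^kz_2).
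\]
By Wick's formula the field of $x^{L_0}S_\lambda(e^\eta-1)\vac$ is $\exp(\frac12\iint B_{\lambda\lambda})\,\no{\exp\int\lambda(x')dx'}$, with all integrals from $x$ to $xe^\eta$. This is the summand of (\ref{That}), because for $z'=ze^{\eta/h}$
\[
\frac{(z-\zeta^kz')(z'-\zeta^kz)}{(1-\zeta^k)^2zz'}=1+\frac{\sinh^2(\eta/2h)}{\sin^2(\pi k/h)} .
\]
The extra $E_8$ term gives $(xe^\eta-x)^2\sum_l\big(\no{a_l(xe^\eta)a_l(x)}+\langle a_l(xe^\eta)a_l(x)\rangle\big)$, which is (\ref{E8}).
\end{proof}

\subsection{String equation and W-constraints}

Fix a dilaton shift $\gamma=(\gamma_{i,k})$ with finitely many nonzero entries. Let $\widehat H_k(w)$ be the operator obtained from $\widehat H^{-\rho/h}_k(w)$ by the substitution ${\bf t}\mapsto{\bf t}-\gamma$.

This substitution is the conjugation $e^{-\Gamma}(\cdot)e^{\Gamma}$ with $\Gamma=\sum\gamma_{i,k}\Lambda_{i,k}$. If the $\gamma_{i,k}$ are treated as formal variables, the proof of Lemma \ref{Lgauge} applies to $g=e^\Gamma$. The loops $\Lambda_{i,k}$ commute, so $e^{-\Gamma}\mathsf d\,e^\Gamma=\mathsf d+[\mathsf d,\Gamma]$. Hence
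\begin{equation}\label{shift}
\widehat H_k(w)=\widehat H_k^{A_\gamma}(w),\qquad A_\gamma=-\frac1h\Big(\rho+\sum_{i,l}(m_i+hl)\gamma_{i,l}\Lambda_{i,l}\Big).
\end{equation}
Both sides are polynomial in $\gamma$, so (\ref{shift}) also holds for complex $\gamma$.

\begin{theorem}\label{TW}
Let $\tau=\tau_g$ be a tau-function and let $A=(A_\gamma)^g$.
\begin{enumerate}
\item[(i)] The series $\tau$ is an eigenvector of $\widehat H_0(\omega)$ if and only if $A\in\g[x]$. In that case
\[
\widehat H_k(w)\,\tau=\delta_{k,0}\,\chi_w\big(A(0)\big)\,\tau\qquad\text{for all }w\in\W,\ k\ge0 .
\]
\item[(ii)] The series $\tau$ is an eigenvector of $\widehat H_{-1}(\omega)$ if and only if $A\in x\g[x]$. In that case $\widehat H_k(w)\tau=0$ for all $w\in\W$ of $L_0$-degree $d$ and all $k>-d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{shift}) and Lemma \ref{Lgauge}, $\widehat H_k(w)\tau=g\,\widehat H^A_k(w)\vac$. It is therefore enough to study the action of $\mathcal H_A$ on the vacuum.

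For $a\in\g$ we have $a_1\omega=a_{-1}\vac$ and $a_k\omega=0$ for $k\ge2$. Since $\Psi_A=\exp(uA(x)/x+O(u^2))$,
\[
\Psi_Ax^2\omega=x^2\omega+xA(x)_{-1}\vac+\tfrac12(A,A)\vac .
\]
So $\widehat H^A_k(\omega)$ is the sum of $L_k$, the action of the loop $x^kA$, and a constant. For $k=0,-1$ we have $L_k\vac=0$. The vector $a_{-m}\vac$ is nonzero and of degree $m$ whenever $a\ne0$ and $m>0$. Hence $\vac$ is an eigenvector exactly when $x^kA\in\g[x]$. This proves both equivalences.

Suppose that $A\in\g[x]$, and put $\Phi(x;u)=\Psi_A(x;xu)$. Then
\[
\p_u\Phi=\frac{A(x+xu)}{1+u}\,\Phi,\qquad \Phi(x;0)=1 .
\]
Thus $\Phi\in G(\C[x][[u]])$ and $\Phi(0;u)=(1+u)^{A(0)}$. From $x^{-L_0}a_kx^{L_0}=x^ka_k$ we obtain
\[
\Psi_Ax^{L_0}w=x^{L_0}\Phi\,w\ \in\ \chi_w\big(A(0)\big)\vac+xV[x].
\]
For every $v\in V$ the series $Y(v,x)\vac$ has no negative powers of $x$. Therefore
\[
\mathcal H_A(w,x)\vac\in\chi_w\big(A(0)\big)\vac+xV[[x]],
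\]
which proves (i).

If $A\in x\g[x]$, then $\Psi_A$ itself belongs to $G(\C[x][[u]])$. Hence $\mathcal H_A(w,x)\vac\in x^dV[[x]]$, which proves (ii).
\end{proof}

When only the time of degree $h+1$ is shifted, part (ii) gives the constraints that were obtained in \cite{BM} from Givental's formula. Below we use only part (i).

\section{Generalized Brezin--Gross--Witten tau-functions}\label{S3}

From now on $\hbar\ne0$ and the dilaton shift is
\begin{equation}\label{dil}
\tilde t_1=t_1-\frac h\hbar ,
\end{equation}
with the other times unchanged. Then $A_\gamma=-\rho/h-\Lambda/\hbar$, and
\[
\widehat H_0(\omega)=\frac1h\widehat D-\frac1\hbar\frac\p{\p t_1}+\frac{(\rho,\rho)}{2h^2}.
\]
So the hypothesis of Theorem \ref{TW}(i) is the string equation (\ref{string}).

\subsection{Kac--Schwarz operator and quantum spectral curve}

By Theorem \ref{TW}, solving (\ref{string}) means conjugating the Kac--Schwarz operator $\mathsf a=x\p_x+\rho/h+\Lambda/\hbar$ to an operator with polynomial coefficients. For $\nu\in\hh$ consider
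\[
\mathsf a_\nu=x\p_x-\nu+\frac\Lambda\hbar .
\]
At $\nu=0$ this is the connection of Frenkel and Gross \cite{FG}.

\begin{lemma}\label{Ldress}
For every $\nu\in\hh$ there exist $g\in G_-$ and $b\in G$ such that $g^{-1}\mathsf a\,g=b\,\mathsf a_\nu b^{-1}$.
\end{lemma}

\begin{proof}
We use the dressing argument of \cite{DS}. Since $\bar\Lambda$ is semisimple, the space of loops of a given principal degree is the direct sum of its intersections with the kernel and the image of $\ad\Lambda$. In degree zero the kernel is trivial.

Take an operator $\mathsf a+R$, where $R$ has principal degrees at most $-k\le0$. Conjugation by $e^X$ with $X$ of degree $-k-1$ adds $[\Lambda,X]/\hbar$ to $R$, up to terms of degree less than $-k$. If $k>0$, conjugation by $e^S$ with $S\in\ker\ad\Lambda$ of degree $-k$ adds $-kS/h$, again up to terms of lower degree. Together these two steps remove the component of $R$ of degree $-k$.

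We start from $\mathsf a_\nu=\mathsf a-\nu-\rho/h$ and let $k=0,1,2,\dots$. The product of the conjugations converges. It gives $\mathsf a_\nu=U^{-1}\mathsf a\,U$, with $U$ in the pro-unipotent group of loops of negative principal degree. This group lies in $G(\C[[x^{-1}]])$, so $U=gb$ with $b=U|_{x=\infty}$ and $g\in G_-$.
\end{proof}

We define $\tau_\nu=g\vac$ for this $g$. Theorem \ref{Tmain} will show that it does not depend on the choices made. We have $(A_\gamma)^g=\Ad(b)(\nu-\Lambda/\hbar)\in\g[x]$. An invariant polynomial takes the same value at $\nu-\hbar^{-1}\sum E_{\alpha_i}$ and at $\nu$, as one sees by applying $\Ad(s^\rho)$ and letting $s\to0$. Theorem \ref{TW}(i) now gives the following.

\begin{proposition}\label{PW}
For all $w\in\W$ and $k\ge0$ we have $\widehat H_k(w)\,\tau_\nu=\delta_{k,0}\,\chi_w(\nu)\,\tau_\nu$.
\end{proposition}

The equation $\mathsf a_\nu\psi=0$ plays the role of the quantum spectral curve. In the vector representation of $\mathfrak{sl}_r$ it reduces to
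\[
\Big(\hbar^r\prod_{i=1}^r(\nu_i-x\p_x)-x\Big)\psi_1=0 .
\]
For $r=2$ and $\nu=(N/2,-N/2)$ this is the modified Bessel equation found in \cite{A}.

\subsection{Cut-and-join operators}

Put $\widehat H_{i,k}=\widehat H_k(w_i)$. These are the coefficients of $z^{-hk}$ in (\ref{expl}) after the shift (\ref{dil}). The arguments of this subsection apply equally to any other $w_i\in\W_{\le d_i}$ with symbols $I_i$.

\begin{lemma}\label{Llead}
For $k\ge0$,
\[
(-\hbar)^{m_i}\widehat H_{i,k}=\frac\p{\p t_{i,k}}+\sum_{p=1}^{m_i}\hbar^p\,\widehat H^{(p)}_{i,k},
\]
where $\widehat H^{(p)}_{i,k}$ does not depend on $\hbar$ and changes the degree by $p-m_i-hk$.
\end{lemma}

\begin{proof}
The shift (\ref{dil}) replaces $\widehat J$ by $\widehat J-z\bar\Lambda/\hbar$. By Lemma \ref{Lwick} the shifted field is $\sum_{q=0}^{d_i}(-z/\hbar)^qP_q$. Here $P_q$ is a normally ordered polynomial in the $(z\p_z)^l\widehat J$, with constant coefficients and of degree at most $d_i-q$. In particular $P_{d_i}$ is a constant, and
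\[
P_{m_i}=\big(\nabla I_i(\bar\Lambda),\widehat J\big)+\mathrm{const}=\sum_{l\ge0}z^{-m_i-hl}\frac\p{\p t_{i,l}}+(\text{nonnegative powers of }z).
\]
So the terms with $q\ge m_i$ contribute exactly $(-\hbar)^{-m_i}\p/\p t_{i,k}$ to the coefficient of $z^{-hk}$. The term with $q=m_i-p$ contributes $(-\hbar)^{-q}[z^{-hk-q}]P_q$, which changes the degree by $-hk-q$.
\end{proof}

We define the \emph{cut-and-join operators} by
\begin{equation}\label{caj}
\sum_{p=1}^{h-1}\hbar^p\,\widehat W_p=\widehat D-\sum_{i=1}^n\sum_{k\ge0}(-\hbar)^{m_i}(m_i+hk)\,t_{i,k}\Big(\widehat H_{i,k}-\delta_{k,0}\,\chi_i(\nu)\Big).
\end{equation}
By Lemma \ref{Llead} the terms of order $\hbar^0$ on the right cancel, and $\widehat W_p$ raises the degree by $p$. Only finitely many terms act nontrivially on a given polynomial. The parameters enter (\ref{caj}) only through the multiplication operator
\begin{equation}\label{par}
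\sum_{i=1}^n(-\hbar)^{m_i}m_i\,\chi_i(\nu)\,t_{i,0}.
\end{equation}

\begin{theorem}\label{Tmain}
Let $\g$ be of type ADE and let $\nu\in\hh$. For a series $\tau\in\C[[{\bf t}]]$ with $\tau({\bf 0})=1$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\tau$ is the tau-function $\tau_\nu$;
\item[(b)] $\widehat H_{i,k}\,\tau=\delta_{k,0}\,\chi_i(\nu)\,\tau$ for $1\le i\le n$ and $k\ge0$;
\item[(c)] $\tau$ is given by the cut-and-join formula (\ref{main}) with the operators (\ref{caj}).
\end{enumerate}
The tau-functions satisfying the string equation (\ref{string}) are exactly the $\tau_\nu$. Moreover, $\tau_\nu=\tau_{\nu'}$ if and only if $\nu$ and $\nu'$ are Weyl conjugate.
\end{theorem}

\begin{proof}
Proposition \ref{PW} shows that (a) implies (b). Assume (b). Then (\ref{caj}) gives $\widehat D\tau=\sum_p\hbar^p\widehat W_p\tau$. Write $\tau=\sum_l\hbar^l\tau^{(l)}$, with $\tau^{(l)}$ homogeneous of degree $l$ and $\tau^{(l)}=0$ for $l<0$. Comparing degrees, we find
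\begin{equation}\label{rec}
\tau^{(0)}=1,\qquad\tau^{(l)}=\frac1l\sum_{p=1}^{h-1}\widehat W_p\,\tau^{(l-p)},\quad l>0 .
\end{equation}
Iterating (\ref{rec}) gives (c). Condition (c) specifies a single series, and we have just seen that $\tau_\nu$ satisfies it. So (c) implies (a).

Each $\tau_\nu$ satisfies (\ref{string}), which is the case $i=1$, $k=0$ of (b). Conversely, let a tau-function satisfy (\ref{string}). By Theorem \ref{TW}(i) it satisfies the constraints with eigenvalues $\chi_i(A(0))$. By Lemma \ref{Lgen} these equal $\chi_i(\nu)$ for some $\nu\in\hh$, so the tau-function is $\tau_\nu$.

Finally, by (b), the series $\tau_\nu$ and the numbers $\chi_i(\nu)$ determine each other. These numbers separate the Weyl orbits.
\end{proof}

The recursion (\ref{rec}) is linear, so the proof also shows that every solution of (b) equals $\tau({\bf 0})\,\tau_\nu$.

For $\nu=0$, Proposition \ref{PW} says that $\tau_0$ is killed by the nonnegative modes of all homogeneous $w\in\W$ of positive degree. These constraints define the Airy structures with $s=1$ in \cite{BBCCN}. Thus, up to a change of normalization of the variables, the partition functions of types $D$ and $E$ constructed there are Drinfeld--Sokolov tau-functions.

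The number of terms in (\ref{rec}) is optimal.

\begin{proposition}\label{Popt}
There is $\nu\in\hh$ such that $\tau_\nu=1+\hbar^{h-1}t_{n,0}+O(\hbar^h)$. Consequently, no linear recursion valid for all $\nu$ expresses $\tau^{(l)}$ through $\tau^{(l-1)},\dots,\tau^{(l-h+2)}$. For $\g\ne\mathfrak{sl}_2$, this $\tau_\nu$ is not of the form $e^{\hbar\widehat W}\cdot1$ with $\widehat W$ independent of $\hbar$.
\end{proposition}

\begin{proof}
Since $\mathsf a_{-\rho/h}=\mathsf a$, we have $\tau_{-\rho/h}=1$. By Lemma \ref{Lgen} we can choose $\nu$ with $\chi_i(\nu)=\chi_i(-\rho/h)+(-1)^{h-1}\delta_{i,n}$. By (\ref{par}), this adds $(h-1)t_{n,0}$ to $\widehat W_{h-1}$ and leaves the other operators unchanged. Now (\ref{rec}) gives $\tau^{(1)}=\dots=\tau^{(h-2)}=0$ and $\tau^{(h-1)}=t_{n,0}$. A shorter linear recursion would force $\tau^{(h-1)}=0$.
\end{proof}

\subsection{Examples}

For $\mathfrak{sl}_r$ we have $\xi_i=\bar\Lambda^i$ and $\xi_i^*=\bar\Lambda^{-i}/r$, and the times $t_{i,k}=t_{i+rk}$ are the usual KP times. Put $J_j=\p/\p t_j$ and $J_{-j}=jt_j$ for positive $j$ not divisible by $r$, and $J_j=0$ for $j$ divisible by $r$.

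For $r=2$ and $\nu=(N/2,-N/2)$ there is one operator,
\[
\widehat W_1=\frac14\sum_{k\ge0}(2k+1)t_{2k+1}\sum_{a+b=2k}\no{J_aJ_b}+\Big(\frac1{16}-\frac{N^2}4\Big)t_1 .
\]
It coincides with the operator $\widehat W_N$ in (\ref{old}).

For $r=3$ it is convenient to replace $w_2$ by $\frac13\sum_{\lambda\in O_2}\lambda_{-1}^3\vac=2[u^3]T_{O_2}(u)-L_{-1}\omega$, which has the same symbol. Put $c_1=\frac19-\frac12\sum\nu_i^2$ and $c_2=\frac13\sum\nu_i^3$. Then
\begin{align*}
\widehat W_1&=\frac16\sum_{k\ge0}(3k+1)t_{3k+1}\sum_{a+b=3k}\no{J_aJ_b}+\frac13\sum_{k\ge0}(3k+2)t_{3k+2}\sum_{a+b=3k+1}\no{J_aJ_b}+c_1t_1,\\
\widehat W_2&=-\frac1{27}\sum_{k\ge0}(3k+2)t_{3k+2}\sum_{a+b+c=3k}\no{J_aJ_bJ_c}+2c_2t_2 .
\end{align*}
The recursion gives
\begin{gather*}
\tau^{(1)}=c_1t_1,\qquad\tau^{(2)}=\tfrac12c_1(c_1+\tfrac13)t_1^2+c_2t_2,\\
\tau^{(3)}=(c_1+\tfrac23)\big(\tfrac16c_1(c_1+\tfrac13)t_1^3+c_2t_1t_2\big).
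\end{gather*}

The other simple Lie algebras are reached by restriction. Let $\pi$ be a diagram automorphism of $A_{2l-1}$, $D_n$ or $E_6$. It fixes $\Lambda$ and $\rho$, and the fixed subalgebra $\g^\pi$ has type $B$, $C$, $F$ or $G$. For $\nu\in\hh^\pi$ the proof of Lemma \ref{Ldress} can be carried out inside $\g^\pi$. We have $\tau_\nu=\langle0|\exp(\sum t_{i,k}\Lambda_{i,k})\,g\vac$. Restricting to the times for which the exponent is $\pi$-invariant therefore gives a tau-function of $\g^\pi$. It satisfies (\ref{string}) and is computed by (\ref{main}).

\subsection{Polynomial tau-functions}

For $\beta\in Q$ let $P_\beta({\bf t})$ be the polynomial that represents $|\beta\rangle\in V$. It is homogeneous of degree $\frac h2(\beta,\beta)-(\rho,\beta)$. For $\mathfrak{sl}_2$ these polynomials are, up to constant factors, the Schur functions of the triangular partitions.

\begin{theorem}\label{Tpol}
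The tau-function $\tau_\nu$ is a polynomial if and only if $\nu$ is Weyl conjugate to $\beta-\rho/h$ for some $\beta\in Q$. In that case $P_\beta(\tilde{\bf t})$ does not vanish at ${\bf t}={\bf 0}$, and
\[
\tau_\nu({\bf t})=\frac{P_\beta(\tilde{\bf t})}{P_\beta(\tilde{\bf t})\big|_{{\bf t}={\bf 0}}} .
\]
\end{theorem}

\begin{proof}
Write $w\in\W$ in the Fock space of $\hh$. The element $\Psi_{-\rho/h}$ acts on this space by the translation $a_{-k}\mapsto a_{-k}-(-1)^{k-1}(a,\rho)/(hx^k)$. So $Y(\Psi_{-\rho/h}w,x)$ is obtained from $w$ by the normally ordered substitution
\[
a_{-k-1}\mapsto\frac{\p_x^k}{k!}\Big(\sum_ma_mx^{-m-1}-\frac{(a,\rho)}{hx}\Big).
\]
In particular, the unshifted operators preserve each space $\mathcal F|\beta\rangle$. On $|\beta\rangle$ the modes $a_m$ with $m>0$ vanish, and $a_0$ acts by $(a,\beta)$. Comparing with (\ref{subst}), we get
\[
\widehat H^{-\rho/h}_k(w)|\beta\rangle=\delta_{k,0}\,\chi_w(\beta-\rho/h)\,|\beta\rangle,\qquad k\ge0 .
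\]
Thus $P_\beta(\tilde{\bf t})$ is a nonzero solution of the constraints (b) for $\nu=\beta-\rho/h$. It is therefore equal to $\tau_\nu$ times its value at ${\bf t}={\bf 0}$, and that value cannot be zero.

Conversely, suppose that $\tau_\nu$ is a polynomial. Then $P=e^{h\Lambda/\hbar}\tau_\nu$ belongs to $V$ and satisfies both (\ref{hirota}) and the unshifted constraints. Each component of $P$ in $\bigoplus_\beta\mathcal F|\beta\rangle$ satisfies the same constraints. Their space of polynomial solutions is at most one-dimensional, by the shift (\ref{dil}) and the uniqueness in Theorem \ref{Tmain}. Hence $P\in\mathcal F|\beta\rangle$ for a single $\beta$.

The unshifted string equation makes $P$ an eigenvector of $\widehat D=hL_0-\rho_0$, so $L_0P=lP$ for some $l$. Consider the component of $\Omega(P\otimes P)$ in which both factors have weight $\beta$ and $L_0$-degree $l$. Only $L_0$ and the zero modes of $\hh$ contribute to it, so it equals $\big((\beta,\beta)-2l\big)P\otimes P$. By (\ref{hirota}) we have $l=(\beta,\beta)/2$, which means that $P$ is proportional to $|\beta\rangle$. Therefore $\tau_\nu=\tau_{\beta-\rho/h}$, and $\nu$ is Weyl conjugate to $\beta-\rho/h$.
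\end{proof}

For $\mathfrak{sl}_2$ the condition reads $N\in\frac12+\mathbb Z$. We recover the polynomial solutions of \cite{A} and see that there are no others in the family. For $\mathfrak{sl}_3$ and $\beta=(0,1,-1)$ we have $P_\beta\propto\frac12t_1^2+t_2$, $c_1=-\frac23$ and $c_2=\frac29$. The theorem gives $\tau_\nu=(1-\hbar t_1/3)^2+\frac29\hbar^2t_2$, in agreement with the coefficients computed above.

\section{Concluding remarks}

The W-constraints, the cut-and-join description and the polynomial specializations of the generalized BGW tau-function all extend to every simply-laced Lie algebra, with as many parameters as the rank. In types $D$ and $E$ we do not know a matrix integral for $\tau_\nu$. Nor do we know an intersection-theoretic meaning for its coefficients, like the one found in \cite{BCGS} for special parameters in type $A$.

Theorem \ref{TW} also applies to the higher BGW tau-functions of \cite{AD} and to the Painlev\'e type solutions of \cite{LWZ} in the ADE case, where a higher time is shifted. For these the nonnegative modes do not determine the solution. Further constraints should come from sharper bounds on the pole of $\Psi_Aw$ at $x=0$ when $A(0)$ lies in a small conjugacy class. We have not treated this problem, nor the twisted affine algebras.

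\end{document}
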